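# Hyodo–Kato cohomology and $B$-cohomology over arbitrary ground fields and perfectoid bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosco expressed the $B$-cohomology of a rigid-analytic variety in terms of its Hyodo–Kato cohomology, when the ground field is the completed algebraic closure of a discretely valued field. We prove this comparison over every complete algebraically closed extension of $\mathbb Q_p$, with a monodromy operator taking values in the value group. We also prove it for smooth morphisms to any perfectoid space over $\mathbb C_p$, at every geometric point of the base. The semistable comparison theorem for proper, possibly singular, rigid-analytic varieties follows over all such ground fields.

## 1. Introduction

Let $p$ be a prime and let $C$ be any complete algebraically closed non-archimedean extension of $\mathbb Q_p$. We write $k$ for its residue field, $\Gamma\subset\mathbb R$ for its value group (a $\mathbb Q$-vector space), and $F=W(k)[1/p]$. We choose a ring section $\sigma:k\to\mathcal O_C^\flat$ of the reduction map. It makes the rational period rings of $C$ into $F$-algebras.

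### 1.1. Background and motivation

Let $B$ be the ring of analytic functions on the space $Y_{\rm FF}$ uniformizing the Fargues–Fontaine curve, and let $t=\log[\varepsilon]$. The $B$-cohomology of Le Bras [LB] and Bosco [Bos2] is obtained by applying the décalage functor $L\eta_t$ to the direct image of the period sheaf $\mathbb B$. For a connected paracompact rigid-analytic variety $X$ over $C$, the main theorem of [Bos2] (Theorem 1.4) gives natural isomorphisms
$$R\Gamma_B(X)\simeq(R\Gamma_{\rm HK}(X)\otimes^\blacksquare_FB_{\log})^{N=0},\qquad R\Gamma_B(X)\otimes^\blacksquare_BB_{\rm dR}^+\simeq R\Gamma_{B_{\rm dR}^+}(X)\simeq R\Gamma_{\inf}(X/B_{\rm dR}^+),\tag{1.1}$$
*provided that $C$ is the completed algebraic closure of a discretely valued field with perfect residue field*.

This hypothesis comes from the Hyodo–Kato theory of Colmez–Nizioł [CN], which uses semistable models descending to a discrete valuation ring. It is not inherited by geometric points: those of type 3 or 4 on the disc over $\mathbb C_p$ already violate it. So (1.1) does not apply to all geometric fibres of a family, nor to the family itself.

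The closest further results that we know concern overconvergent cohomology.

- Le Bras–Vezzani [LBV] construct a cohomology with values on the Fargues–Fontaine curve over general bases. Cao [Cao] compares the Hyodo–Kato and Fargues–Fontaine theories motivically.
- Binda–Gallauer–Vezzani [BGV] construct a motivic monodromy operator when $\Gamma=\mathbb Q$. A stack-theoretic approach is begun in [ABLRS].
- Over a perfectoid base, Chen–Liu–Wang–Yu–Zhu [CLWYZ] compare the décalage of period sheaves with rigid cohomology, for constant families with good reduction.

The cohomology theories in (1.1) do not contract the closed unit disc, so they do not factor through rigid motives.

### 1.2. $B$-cohomology over an arbitrary field

Following [FF, §10.3.1], let $B_{\log}$ be obtained from $B$ by adjoining $\log[g]$ for all $g\in C^{\flat\times}$. It is a polynomial algebra over $B$ on a basis of $\Gamma$, with a derivation
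$$N:B_{\log}\to B_{\log}\otimes_{\mathbb Q}\Gamma,\qquad\log[g]\mapsto-\operatorname{val}(g).$$
For a complex $M$ with such an operator, $M^{N=0}$ denotes the total complex of $M\to M\otimes\Gamma\to M\otimes\wedge^2\Gamma\to\cdots$.

In §3 we construct a complex of sheaves $\mathcal H$ of solid $F$-modules, with a Frobenius $\varphi$ and an operator $N:\mathcal H\to\mathcal H\otimes\Gamma$. We put $R\Gamma_{\rm HK}(X)=R\Gamma_{\text{éh}}(X,\mathcal H)$. We say that $X$ is *of countable type* if it has a countable affinoid covering. Connected paracompact varieties are of countable type.

**Theorem 1.1.** *Let $X$ be a rigid-analytic variety over $C$.*

1. *There is a natural $\varphi$-equivariant isomorphism*
$$R\Gamma_B(X)\simeq R\Gamma_{\text{éh}}\big(X,(\mathcal H\otimes^\blacksquare_FB_{\log})^{N=0}\big).$$
*If $X$ is quasi-compact, or if $X$ is of countable type and $\dim_{\mathbb Q}\Gamma<\infty$, it reads*
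$$R\Gamma_B(X)\simeq(R\Gamma_{\rm HK}(X)\otimes^\blacksquare_FB_{\log})^{N=0}.$$
2. *Let $X$ be of countable type. Each splitting of $C^{\flat\times}\to\Gamma$ gives a natural $\varphi$-equivariant isomorphism $R\Gamma_B(X)\simeq R\Gamma_{\rm HK}(X)\otimes_F^\blacksquare B$. Each $B$-algebra map $B_{\log}\to B_{\rm dR}^+$ gives natural isomorphisms, compatible with (1),*
$$R\Gamma_B(X)\otimes_B^\blacksquare B_{\rm dR}^+\simeq R\Gamma_{B_{\rm dR}^+}(X)\simeq R\Gamma_{\rm HK}(X)\otimes_F^\blacksquare B_{\rm dR}^+\simeq R\Gamma_{\inf}(X/B_{\rm dR}^+).$$
3. *For the fields $C$ considered in [Bos2], $R\Gamma_{\rm HK}(X)$ is the Hyodo–Kato cohomology defined there.*

Thus Theorem 1.1 contains (1.1) and puts no condition on $C$.

### 1.3. Families

Let $S$ be a perfectoid space over $\mathbb C_p$ and $s:\operatorname{Spa}(C,C^+)\to S$ a geometric point, of any rank. For a compact interval $I$, let $B_{\log,I}$ be the logarithmic extension of the stalk of $\mathbb B_I$ at $s$. In this setting $\sigma$ takes values in germs at $s$, and $F$ is replaced by a decompletion $F_s$ (see §2.1).

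**Theorem 1.2.** *Let $X\to S$ be smooth, let $X_s=X\times_S\operatorname{Spa}(C,C^+)$, and let $\nu:X_v\to X_{\text{ét}}$ be the projection. On $X_{s,\text{ét}}$ there are natural isomorphisms*
$$(L\eta_tR\nu_*\mathbb B_I)|_{X_s}\simeq(\mathcal H\otimes^\blacksquare_{F_s}B_{\log,I})^{N=0},$$
*compatible with $\varphi$ and with change of $I$. The complex $\mathcal H$ can be computed from the fibre $X_s$ alone.*

If $X\to S$ is qcqs, the cohomology of the left side is the stalk at $s$ of the relative $B_I$-cohomology. That stalk is therefore determined by the Hyodo–Kato complex of the fibre. No assumption is made on the reduction of $X$.

### 1.4. The semistable conjecture

**Corollary 1.3.** *Let $X$ be a proper rigid-analytic variety over $C$. Then $H^i_{\rm HK}(X)$ is finite-dimensional over $F$, and there is a natural isomorphism, compatible with $\varphi$ and $N$,*
$$H^i_{\text{ét}}(X,\mathbb Q_p)\otimes_{\mathbb Q_p}B_{\log}[1/t]\cong H^i_{\rm HK}(X)\otimes_FB_{\log}[1/t].$$

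**Remark 1.4.** These isomorphisms are natural in $(C,\sigma,X)$. For $X$ defined over a complete field $K$ with $C=\widehat{\overline K}$, they are thus Galois equivariant whenever $\sigma$ is. An equivariant $\sigma$ exists if $K$ is perfectoid, or discretely valued with perfect residue field, or has residue field algebraic over $\mathbb F_p$. We make no equivariance claim when no such $\sigma$ exists. We also do not glue the isomorphisms of Theorem 1.2 as $s$ varies.

### 1.5. Leitfaden

In §2 we prove a local uniformization theorem over perfectoid bases. It extends the étale-local approach of Hartl and Temkin [Tem2], and uses the fibrations in curves of de Jong and Temkin.

In §3 we define $\mathcal H$ and prove a local Hyodo–Kato isomorphism. The definition combines the "all possible coordinates" of [BMS] and [ČK] with the logarithmic variables of Kim–Hain [KH] and Ertl–Yamada [EY]. The proof ends with Dwork's Frobenius trick.

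In §4 we define a strictly functorial period morphism by integration over simplices, as in the van Est map, and prove Theorem 1.2. Theorem 1.1 is proved in §5 and Corollary 1.3 in §6.

### 1.6. Notation and conventions

**Spaces.** Rigid-analytic varieties are quasi-separated. Smooth affinoids form a basis of Guo's éh-topology [Guo1, Corollary 2.4.8].

**Solid modules.** Sheaves and their cohomology carry condensed structures as in [Bos2], and $\otimes^\blacksquare$ is the derived solid tensor product. We use two facts.

- (S1) Over a $p$-complete ring, $\otimes^\blacksquare$ preserves bounded above derived $p$-complete complexes [Bos2, Proposition A.3].
- (S2) Fréchet spaces over $W(k)[1/p]$ are flat, and their solid tensor product is the completed projective one [Bos1, Corollary A.65, Proposition A.68].

**Period sheaves.** Intervals $I\subset(0,\infty)$ are compact with rational endpoints. The sheaves $\mathbb A_I$ and $\mathbb B_I=\mathbb A_I[1/p]$ are normalized as in [Bos2, §2.3], so that $I=[a,b]$ corresponds to $|p|^b\le|[p^\flat]|\le|p|^a$. We put $\mu=[\varepsilon]-1$ and $\xi=\mu/\varphi^{-1}(\mu)$. With $\alpha:X_v\to X_{\text{éh}}$, we set
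$$R\Gamma_B(X)=R\varprojlim_IR\Gamma_{\text{éh}}(X,L\eta_tR\alpha_*\mathbb B_I),\qquad R\Gamma_{B_{\rm dR}^+}(X)=R\Gamma_{\text{éh}}(X,L\eta_tR\alpha_*\mathbb B_{\rm dR}^+).$$
In the setting of [Bos2] these are the complexes defined there, by [Bos2, Lemma 2.41].

## 2. Preliminaries

This section introduces charts, on which we compute, and frames, which make our constructions functorial. Its main result is that locally every frame is refined by one coming from a chart.

### 2.1. The setting

Let $S$ be a perfectoid space over $\mathbb C_p$ and $s:\operatorname{Spa}(C,C^+)\to S$ a geometric point. Thus $\operatorname{Spa}(C,C^+)$ is the limit of the affinoid étale neighbourhoods $S'=\operatorname{Spa}(A,A^+)$ of $s$. Let $k^+\subset k$ be the image of $C^+$. Until the end of §4, spaces over $S$ and functions on them are understood as germs along $s$, and $B_I=\varinjlim_{S'}\mathbb B_I(S')$.

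The germs in $\mathcal O^\flat_{S,s}$ with value in $\mathcal O_C^\flat$ form a perfect henselian local ring with residue field $k$. We choose a coefficient field $\sigma$ and identify $k$ with its image. Put
$$G=\mathcal O_{S,s}^{\flat\times},\qquad G^+=G\cap\mathcal O_{S,s}^{\flat+},\qquad G^1=1+\mathcal O_{S,s}^{\flat\circ\circ},\qquad G^0=\ker(\operatorname{val}:G\to\Gamma)=k^\times\times G^1.$$
For $g=ag_1\in k^\times\times G^1$ let $\log[g]:=\log[g_1]\in B_I$. Define $B_{\log,I}=B_I\otimes_{\operatorname{Sym}G^0}\operatorname{Sym}G$, with symmetric algebras taken after tensoring with $\mathbb Q$.

We treat two cases simultaneously. They differ in the *coefficient pairs* $(\Lambda,P)$ that are allowed.

- In the *absolute case*, $S=\operatorname{Spa}(C,\mathcal O_C)$ and the only pair is $(k,k^\times)$.
- In the *relative case*, $\Lambda\subset k^+$ is the perfection of a finitely generated subring, and $P\subset\Lambda\setminus\{0\}$ is the $p$-divisible hull of a finitely generated submonoid.

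Put $F_s=\varinjlim W(\Lambda)[1/p]$, a colimit of Banach rings taken in solid rings. In the absolute case $F_s=F$.

**Lemma 2.1.** *Every finite subset of $G^+$ lies in a submonoid $P\times\pi_1^{\mathbb N}\times\cdots\times\pi_n^{\mathbb N}\times Z_0$. Here $P$ belongs to a coefficient pair, $Z_0\subset G^1$ is a finitely generated group, and the $\operatorname{val}(\pi_j)$ are positive and $\mathbb Q$-linearly independent.*

*Proof.* Let $\Gamma_0\subset\Gamma$ be the span of the valuations of the given elements. The inclusion $\Gamma_0\to\mathbb R$ is interior to the dual cone of these valuations, hence to a rational simplicial subcone. Dualizing and rescaling, we get a basis of $\Gamma_0$ consisting of positive numbers, whose $\mathbb N$-span contains the given valuations. Lift it to $\pi_j\in G$.

Each given element is $ag_1\pi^\alpha$ with $a\in k^\times$ and $g_1\in G^1$, and $a\in k^+$ if $\alpha=0$. Replace each $\pi_j$ by $\pi_j/b$, where $b\in k^+$ is a common denominator of the $a$'s. ∎

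### 2.2. Charts

Monoids are written multiplicatively. If a submonoid $P\subset Q$, clear from the context, maps to a ring $D$, we write $D[Q]=D\otimes_{\mathbb Z[P]}\mathbb Z[Q]$, and $T^q$ for the image of $q\in Q$.

Let $M$ be an integral monoid. We call $Q$ *nodal of dimension $d$ over $M$* if it is obtained by successively adjoining pairs $u_i,v_i$ $(1\le i\le d)$ with a relation $u_iv_i=a_i$, where $a_i$ lies in the monoid already constructed.

The monomials in the $u_i,v_i$ containing no product $u_iv_i$ form a basis of $Q$ as an $M$-set. We have $Q^{\rm gp}=M^{\rm gp}\times\mathbb Z^d$, with $\mathbb Z^d$ generated by the $u_i$, and each class $w\in\mathbb Z^d$ contains exactly one basis element $e_w$. Thus
$$Q=\coprod_{w\in\mathbb Z^d}Me_w,\qquad e_{mw}=e_w^m\quad(m\ge0).\tag{2.1}$$
Every element of $Q$ divides an element of $M$.

**Definition 2.2.** A *chart* consists of:

- a coefficient pair $(\Lambda,P)$, for which we write $W=W(\Lambda)$;
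- elements $\pi_1,\dots,\pi_n\in G$ with positive, $\mathbb Q$-linearly independent valuations;
- a nodal monoid $Q$ over $M=P\times\pi_1^{\mathbb N}\times\cdots\times\pi_n^{\mathbb N}$;
- the $p$-adic completion $R$ of an étale $W[Q]$-algebra.

Here $P\to W$ is the Teichmüller map. We write $T_j=T^{\pi_j}$ and $T=(T_1,\dots,T_n)$, so that $W[M]=W[T]$. The *generic fibre* of the chart is that of $R\widehat\otimes_{W[T]}A^+$, where $T_j\mapsto\pi_j^\sharp$.

By (2.1), $R$ is $p$-completely flat over $W[T]$.

### 2.3. Frames

Let $U$ be an affinoid which is smooth over $S$. A finite set $\Sigma\subset\mathcal O(U)^\times\times\mathbb N$ defines a homomorphism $G\times\mathbb Z^\Sigma\to\mathcal O(U)^\times$, $q\mapsto q^\sharp$. The label in $\mathbb N$ only serves to allow repetitions.

**Definition 2.3.** A *frame* on $U$ is a tuple $\mathfrak f=(\Lambda,P,\Sigma,Q_{\mathfrak f},J)$, where:

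- $(\Lambda,P)$ is a coefficient pair and $\Sigma$ is as above;
- $Q_{\mathfrak f}\subset G\times\mathbb Z^\Sigma$ is a monoid finitely generated over $P$, with $Q_{\mathfrak f}^\sharp\subset\mathcal O^+(U)$;
- $J\subset\Lambda[Q_{\mathfrak f}]$ is a finitely generated ideal with nilpotent image in $\mathcal O^+(U)/p$.

Frames form a directed set under inclusion, and they can be pulled back along any morphism $U'\to U$.

Suppose that $U$ is the generic fibre of a chart with the same coefficient pair. We call $\mathfrak f$ *adapted* if the following conditions hold.

- The set $\Sigma$ contains $u_1,\dots,u_d$.
- We have $Q_{\mathfrak f}=(Q\times Z_0\times Z_1)[q^{-1}]$. Here $q\in Q$, the group $Z_0\subset G^1$ is finitely generated, and $Z_1$ is a complement to $Q^{\rm gp}\times Z_0$ in $Q^{\rm gp}\times Z_0\times\mathbb Z^{\Sigma\setminus\{u_i\}}$.
- The ideal $J$ is the kernel of a surjection of $\Lambda[Q]$-algebras $\Lambda[Q_{\mathfrak f}]\to R/(p,T)$. This surjection sends $Z_0$ to $1$ and commutes with the maps to $(\mathcal O^+(U)/p)_{\rm red}$.

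### 2.4. Local uniformization

**Proposition 2.4.** *Let $X\to S$ be smooth, $x$ a geometric point of $X_s$, and $\mathfrak f_0$ a frame on an étale neighbourhood $U_0$ of $x$. Some étale neighbourhood $U\to U_0$ of $x$ is the generic fibre of a chart and has an adapted frame $\mathfrak f\supset\mathfrak f_0|_U$.*

*In the relative case, suppose we are also given a frame on the fibre $U_{0,s}$, for the base $\operatorname{Spa}(C,C^+)$. Then we can arrange that an adapted frame on $U_s$ contains both it and the image of $\mathfrak f$.*

The algebraic input is the following lemma. Let $V\subset V'$ be valuation rings over $\mathbb Z_p$ such that $\kappa=V[1/p]\subset\kappa'=V'[1/p]$ are algebraically closed fields. Let $y_1,\dots,y_e$ be a transcendence basis of $\kappa'/\kappa$.

A *model* is a subring $D\subset V'$, étale over $V[Q]$ for a nodal monoid $Q$ over $V\setminus\{0\}$, such that $D[1/p]$ is étale over $\kappa[y_1,\dots,y_e]$.

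**Lemma 2.5.**

1. *Let $D$ be any étale $V[Q]$-algebra, $\mathfrak q$ a prime of $D$, and $\Phi\subset Q$ the face of elements outside $\mathfrak q$. Then $D$ is normal, and $Q/\Phi\to(D_{\mathfrak q}\cap D_{\mathfrak q}[1/p]^\times)/D_{\mathfrak q}^\times$ is bijective.*
2. *Every finite subset $\Psi\subset V'\setminus\{0\}$ lies in $D^\times Q$ for some model $D$.*

*Proof.* (1) By [dJ, Theorem 6.5], a finitely generated $\mathbb Z_p$-subalgebra of $V$ has a regular alteration on which a given nonzero element vanishes only along a strict normal crossings divisor. Since $\kappa$ is algebraically closed, $\operatorname{Spec}V$ lifts to this alteration. Hence $V$ is a directed union of regular local rings $V_\beta$ with such divisors, whose monoids $M_\beta$ of units times monomials exhaust $V\setminus\{0\}$.

For large $\beta$, the ring $D$ descends to an étale algebra over $V_\beta[Q_\beta]$, with $Q_\beta$ nodal over $M_\beta$. This algebra is log smooth over $V_\beta$, hence log regular. So it is normal, and its log structure consists of the functions invertible on its locus of triviality [Kat, Theorems 8.2, 4.1, 11.6]. That locus is obtained by inverting $M_\beta$. Now pass to the colimit.

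(2) We use induction on $e$. If $e=0$, then $V'$ is a localization of $V$, and we take $D=V[1/b]$ for a suitable $b$.

Let $e\ge1$. Let $\kappa_1\subset\kappa'$ be the algebraic closure of $\kappa(y_1,\dots,y_{e-1})$, and put $V_1=V'\cap\kappa_1$. Choose a smooth projective $\kappa_1$-curve whose function field, inside $\kappa'$, contains $\Psi$ and $y_e$. Add to $\Psi$ multiples of $y_e$ and of $b(y_e)$ by powers of $p$, where $b\neq0$ is a polynomial vanishing at the finite branch points of $y_e$. Then add $p^r/f$ for all $f\in\Psi$, with $r$ large.

Choose a flat projective model of the curve over $V_1$ on which the elements of $\Psi$ are morphisms to $\mathbb P^1$. By [Tem1, Theorem 1.5] it has a semistable modification after an alteration of $\operatorname{Spec}V_1$, and such an alteration has a section. The centre of $V'$ on this modification has a connected affine étale neighbourhood $\operatorname{Spec}D_1$ which is étale over $V_1[u,v]/(uv-a)$, with $a\ne0$. Since $V'$ is strictly henselian and $D_1$ is normal, we may regard $D_1$ as a subring of $V'$.

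After shrinking, each $f\in\Psi$ lies in $D_1$ and is invertible in $D_1[1/p]$. So $D_1[1/p]$ is étale over $\kappa_1[y_e]$. By (1) we may also assume that each $f$ is a unit times $ce_w$, with $c\in V_1\setminus\{0\}$.

By induction, $V_1$ is the directed union of its models $D'$ over $V$. The data above descend to an algebra $D$ over a large $D'$, and we may assume that $a$ and all the $c$'s lie in $D'^\times Q'$. By flatness $D\subset D_1$. After rescaling $v$ by a unit, $D$ is the required model. ∎

*Proof of Proposition 2.4.* Write $\mathfrak f_0=(\Lambda_0,P_0,\Sigma_0,Q_0,J_0)$. We may assume that $X$ is the affine space over $S$ with coordinates $y_1,\dots,y_d$.

*Step 1: neighbourhoods in the fibre.* Let $\kappa\subset C$ be the residue field of $\mathcal O_{S,s}$. Let $\kappa'$ be the algebraic closure of $\kappa(y_1(x),\dots,y_d(x))$ in $C(x)$. These are dense algebraically closed subfields. Put $V=\kappa\cap C^+$, $V'=\kappa'\cap C(x)^+$ and $\mathfrak m=\ker(V\to k^+)$. Renumber so that $y_1(x),\dots,y_e(x)$ is a transcendence basis.

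Let $D$ be a model with all $y_j(x)\in D[1/p]$, and let $r\ge0$. Denote by $U_{D,r}$ the generic fibre of the $p$-adic completion of $D[z_{e+1}^{\pm1},\dots,z_d^{\pm1}]$. It is étale over $X_s$ via
$$y_j\mapsto y_j(x)\quad(j\le e),\qquad y_j\mapsto y_j(x)+p^r(z_j-1)\quad(j>e).$$
The models have directed union $V'$, so the inverse limit of the $U_{D,r}$ is $x$. The qcqs étale objects over such a limit descend to a finite level [Sch2, Proposition 11.23]. Hence the $U_{D,r}$ are cofinal among the étale neighbourhoods of $x$ in $X_s$.

The map $\sharp:G^+\to V\setminus\{0\}$ is bijective modulo units. After rescaling the $v_i$, the ring $D[z^{\pm1}]$ is therefore étale over $V[\widetilde Q]$, for a nodal monoid $\widetilde Q$ of dimension $d$ over $G^+$.

*Step 2: choice of the model.* For $f\in\Sigma_0$ choose $f'\in\kappa'^\times$, depending only on $f(x)$, with $|f'/f(x)-1|\le|p|$. This defines a homomorphism $G\times\mathbb Z^{\Sigma_0}\to\kappa'^\times$ sending $Q_0$ into $V'$. The induced map $\Lambda_0[Q_0]\to V'/\mathfrak mV'$ kills $J_0$. By Step 1 and Lemma 2.5(2), we can choose $(D,r)$ such that:

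- $U_{D,r}$ maps to $U_0$, and $|f'/f-1|\le|p|$ on it;
- $Q_0$ maps into $D$, and $J_0$ maps to zero in $D/\mathfrak mD$;
- each $f'$ is a unit of $D$ times an element $h(f)\in\widetilde Q^{\rm gp}$ depending only on $f'$.

Extend $h$ to $G\times\mathbb Z^{\Sigma_0}$ by the identity of $G$. Let $\mathfrak q$ be the centre of $V'$ on $D$. Applying Lemma 2.5(1) to generators of $Q_0$ over $P_0$, we find $\tilde q\in\widetilde Q$ outside $\mathfrak q$ with $h(Q_0)\subset\widetilde Q[\tilde q^{-1}]$.

After localizing $D$, we may assume that $\tilde q$ is a unit. We may also assume that $D$ is generated by units, because for $a\in D$ one of $a$ and $1+a$ lies outside $\mathfrak q$.

*Step 3: the chart.* Since $\mathcal O_{S,s}^+\to V$ is surjective, $D[z^{\pm1}]$ lifts to an étale algebra over $A^+[\widetilde Q]$ for some $S'$. The functions $y_j$ lift as well. Let $U$ be the generic fibre of the completed lift. After shrinking $S'$, the Jacobian of the $y_j$ is invertible on $U$, and $U_s\to U_0$ extends to $U$.

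Apply Lemma 2.1 to the finitely many elements of $G^+$ which occur in the relations of $\widetilde Q$ and in Step 2. After rescaling the $v_i$ by elements of $Z_0$, all these data are defined over $Q\times Z_0\subset\widetilde Q$, with $Q$ nodal over $P\times\pi^{\mathbb N^n}$.

For $\Lambda$ large, $D[z^{\pm1}]/\mathfrak m$ descends to an étale algebra over $\Lambda[Q]/(T)$. Lift it to an étale $W[Q]$-algebra and let $R$ be the completion. The two étale algebras over $A^+[\widetilde Q]$ now at hand agree over $k^+=\varinjlim_{S',m}A^+/p^{1/p^m}$. So their $p$-adic completions agree for $S'$ small, and $U$ is the generic fibre of this chart.

*Step 4: the frame.* Let $\Sigma$ consist of $\Sigma_0$, the $u_i$, and lifts of units generating $D$, giving new labels to the new elements. Let $Z_1$ be generated by these lifts and the elements $f/h(f)$. Put $Q_{\mathfrak f}=(Q\times Z_0\times Z_1)[\tilde q^{-1}]$, which contains $Q_0$.

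Map $f/h(f)$ to the class of $f'/h(f)$, the lifts to the classes of the corresponding units, and $Z_0$ to $1$. For $\Lambda$ large this defines a surjection $\Lambda[Q_{\mathfrak f}]\to R/(p,T)$ killing $J_0$. It commutes with the maps to $(\mathcal O^+(U)/p)_{\rm red}$, because it does so on the fibre by Step 2. Its kernel gives the required frame.

Finally, every element of $C^{\flat\times}$ is the image of an element of $G$ times a principal unit. A frame on the fibre can therefore be treated in Step 2 together with $\mathfrak f_0$. On the fibre, we add its principal units to $Z_0$ and its functions to $\Sigma$. ∎

## 3. Hyodo–Kato cohomology

We now define the complex $\mathcal H$ and compute it on charts.

### 3.1. Definition

Let $\mathfrak f$ be a frame on $U$ and $\widetilde J\subset W[Q_{\mathfrak f}]$ the preimage of $J$. The functions on the tube of $J$ form the Fréchet algebra
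$$\mathcal O_{\mathfrak f}=\varprojlim_r\big(W[Q_{\mathfrak f}][\widetilde J^r/p]\big)^\wedge_p[1/p].$$
It depends only on the $\widetilde J$-adic completion of $W[Q_{\mathfrak f}]$. Its logarithmic de Rham complex is
$$\Omega_{\mathfrak f}=\mathcal O_{\mathfrak f}\otimes\wedge^\bullet(Q_{\mathfrak f}^{\rm gp}/P^{\rm gp}),\qquad dT^q=T^q\operatorname{dlog}T^q.$$
The Frobenius of $W$ and the map $q\mapsto q^p$ define an endomorphism $\varphi$ of this complex.

Let $\Omega(U)=\varinjlim_{\mathfrak f}\Omega_{\mathfrak f}$, the colimit being taken in solid modules. For $g=ag_1\in G^0$, the series $\log T^{g_1}$ converges in $\mathcal O_{\mathfrak f}$ for $\mathfrak f$ large. This gives a homomorphism $G^0\to\Omega^0(U)$.

**Definition 3.1.** We put
$$\mathcal H(U)=\Omega(U)\otimes_{\operatorname{Sym}G^0}\operatorname{Sym}G.$$
Writing $\lambda_g$ for the image of $g\in G$, we set
$$d\lambda_g=\operatorname{dlog}T^g,\qquad\varphi\lambda_g=p\lambda_g,\qquad N\lambda_g=-\operatorname{val}(g),$$
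where $N$ is an $\Omega(U)$-linear derivation. Then $N\varphi=p\varphi N$.

This is a complex of presheaves on all smooth affinoids. We use the same letter for its sheafifications.

For an adapted frame, put $\lambda_j=\lambda_{\pi_j}$ and
$$\mathcal H_{\mathfrak f}=\Omega_{\mathfrak f}\otimes_{\operatorname{Sym}(G^0\cap Q_{\mathfrak f}^{\rm gp})}\operatorname{Sym}(G\cap Q_{\mathfrak f}^{\rm gp})=\Omega_{\mathfrak f}[\lambda_1,\dots,\lambda_n].$$
By Proposition 2.4, the stalks of $\mathcal H$ are filtered colimits over adapted frames on neighbourhoods:
$$\mathcal H_x=\varinjlim_{(U,\mathfrak f)}\mathcal H_{\mathfrak f}.\tag{3.1}$$

### 3.2. The local Hyodo–Kato isomorphism

Fix a chart. Put $L=Q^{\rm gp}/P^{\rm gp}=\mathbb Z^n\oplus\mathbb Z^d$, with basis given by the $\pi_j$ and the $u_i$. Let $\mathcal O$ be the algebra of functions on the tube of $(p,T)$ in $R$, and let $R_0=R/(T)$. Frobenius and the logarithmic derivations extend uniquely to $R$. We obtain absolute and relative de Rham complexes
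$$\Omega=\mathcal O\otimes\wedge^\bullet L,\qquad\Omega_0=R_0\otimes\wedge^\bullet L,\qquad{\rm DR}=R\otimes\wedge^\bullet\mathbb Z^d,\qquad{\rm DR}_0=R_0\otimes\wedge^\bullet\mathbb Z^d.$$

**Lemma 3.2.** *For every adapted frame there is a quasi-isomorphism $\Omega[\lambda]\to\mathcal H_{\mathfrak f}$, compatible with $\varphi$ and $N$.*

*Proof.* Let $\widehat R$ be the $(p,T)$-adic completion of $R$. Let $z_i$ be a basis of the free group $Z_0\times Z_1$, and let $\tilde z_i\in\widehat R^\times$ lift the images of the $z_i$ in $R/(p,T)$. By étaleness, the $\widetilde J$-adic completion of $W[Q_{\mathfrak f}]$ is the power series ring over $\widehat R$ in the variables $z_i/\tilde z_i-1$. Also by étaleness, the inclusion of $\widehat R$ commutes with $\varphi$ and with the derivations.

Thus $\Omega_{\mathfrak f}$ is the completed tensor product of $\Omega$ with the de Rham complex of an open unit polydisc. Integration shows that $\Omega\to\Omega_{\mathfrak f}$ is a homotopy equivalence. Now filter by the degree in $\lambda$. ∎

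Let $E$ be a Banach $W[1/p]$-algebra with topologically nilpotent elements $\tau_1,\dots,\tau_n$. Choose a ring of definition $E_0$ containing them and the image of $W$. Put ${\rm DR}_E=({\rm DR}\widehat\otimes_{W[T]}E_0)[1/p]$, where $T\mapsto\tau$. Sending $\lambda_j$ and $\operatorname{dlog}T_j$ to zero gives a map of complexes $\Omega[\lambda]\to{\rm DR}_E$.

**Proposition 3.3.**

1. *The map $\Omega[\lambda]\to{\rm DR}_0[1/p]$ is a quasi-isomorphism. On the cohomology of $\Omega[\lambda]$, the map $\varphi$ is bijective and $(\partial/\partial\lambda_j)^2=0$ for each $j$.*
2. *For all $(E,\tau)$, the map $\Omega[\lambda]\otimes^\blacksquare_WE\to{\rm DR}_E$ is an isomorphism.*

*Proof. Step 1: weights.* By étaleness, Frobenius identifies $R\widehat\otimes_{W[Q],\varphi^m}W[Q]$ with $R$. Hence $R$ is graded by $L/p^mL$. The piece of degree $\ell$ is the closed $\varphi^m(R)$-span of the monomials of class $\ell$.

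These gradings are compatible as $m$ varies. They make $R$ a module over the ring $\mathcal C$ of continuous functions $L_p=L\otimes\mathbb Z_p\to\mathbb Z_p$, and $\mathcal C$ preserves each ideal $T^\alpha R$.

A logarithmic derivation $\partial$ satisfies $\partial\varphi^m=p^m\varphi^m\partial$. It follows that the coordinate functions $\nu_1,\dots,\nu_n,w_1,\dots,w_d$ on $L_p$ act as the logarithmic derivations. So $\Omega$ is the Koszul complex of all these coordinates, and ${\rm DR}$ is that of the $w_i$.

*Step 2: the kernel of $\Omega\to\Omega_0[1/p]$ is contractible.* For $0<\rho\le1$ put
$$R_\rho=\sum_\alpha p^{-\lfloor\rho|\alpha|\rfloor}T^\alpha R,\qquad K_\rho=\sum_{\alpha\ne0}p^{-\lfloor\rho|\alpha|\rfloor}T^\alpha R.$$
Then $\mathcal O=\varprojlim_\rho R_\rho^\wedge[1/p]$ and $R_\rho/K_\rho=R_0$. The kernel of the surjection $\mathcal O\to R_0[1/p]$ is therefore $\mathcal K=\varprojlim_\rho K_\rho^\wedge[1/p]$.

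Let $\chi_m\in\mathcal C$ be the characteristic function of $p^mL_p$. If $\pi^\beta e_w$ has class in $p^mL$, then $p^m$ divides $w$, and by (2.1) it also divides $\beta$. Hence $\chi_m(T^\alpha R)\subset T^{\alpha'}R$, where $\alpha'$ is obtained by rounding the entries of $\alpha$ up to multiples of $p^m$. For $\alpha\ne0$ we have $|\alpha'|\ge\max(|\alpha|,p^m)$. So for $\rho'<\rho$,
$$\chi_m(K_{\rho'})\subset p^{\lfloor(\rho-\rho')p^m\rfloor-1}K_\rho.\tag{3.2}$$

Let $c_i$ run through the $n+d$ coordinates. We can write $\chi_m-\chi_{m+1}=p^{-m}\sum_ic_if_{m,i}$ with $f_{m,i}\in\chi_m\mathcal C$. By (3.2), the series $b_i=\sum_mp^{-m}f_{m,i}$ converge to continuous operators on $\mathcal K$. They commute with the coordinates, and $\sum_ic_ib_i=1$. This gives a continuous contraction of $\mathcal K\otimes\wedge^\bullet L$. Consequently $\Omega[\lambda]\to\Omega_0[\lambda][1/p]$ is a quasi-isomorphism.

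*Step 3: the residues are nilpotent.* By (2.1), the class of every $e_w$ lies in the closed set
$$\mathcal Z=\{\max_j|\nu_j|\le\max_i|w_i|\}\subset L_p.$$
Hence functions vanishing on $\mathcal Z$ kill $R_0$. On $\mathcal Z$ we have $\nu_j^2=\sum_iw_ig_{ij}$ with $g_{ij}$ continuous and $\mathbb Z_p$-valued. Indeed, take $g_{ij}=\nu_j^2/w_i$ at the nonzero points where $i$ is the first index maximizing $|w_i|$, and $g_{ij}=0$ elsewhere. Thus $\nu_j^2=dh_j+h_jd$ on ${\rm DR}_0$, where $h_j=\sum_ig_{ij}\iota_i$ and $\iota_i$ is the $i$-th contraction.

The complex $\Omega_0[\lambda]$ is the Koszul complex of the operators $\nu_j+\partial/\partial\lambda_j$ on ${\rm DR}_0[\lambda]$. On $H^*({\rm DR}_0)[1/p][\lambda]$, these operators are conjugate to the $\partial/\partial\lambda_j$ by $\exp(\sum\lambda_j\nu_j)$. So $\Omega_0[\lambda][1/p]\to{\rm DR}_0[1/p]$ is a quasi-isomorphism.

The projection $\Omega_0[\lambda]\to{\rm DR}_0$ has the section
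$$\mathsf s=\mathsf s_n\circ\cdots\circ\mathsf s_1,\qquad\mathsf s_j=1-\lambda_j\nu_j-\lambda_j\operatorname{dlog}T_j\wedge h_j.$$
It is a map of complexes because $dh_j+h_jd=\nu_j^2$, and because $h_j$ commutes with the $\nu_i$ and anticommutes with the $\operatorname{dlog}T_i$. As $\mathsf s$ has degree at most one in each $\lambda_j$, the operator $(\partial/\partial\lambda_j)^2$ vanishes on cohomology.

*Step 4: Frobenius.* Let $E'$ denote $E$ with its $W[T]$-structure composed with $\varphi^m$. By (2.1), the map $\varphi^m:{\rm DR}_{E'}\to{\rm DR}_E$ is an isomorphism onto the summand where $w\equiv0\bmod p^m$. Outside that locus the $w_i$ generate the unit ideal after inverting $p$, so the complementary summand is contractible. Hence this map is a quasi-isomorphism. Taking $E=W[1/p]$ and $\tau=0$ completes the proof of (1).

It also follows that (2) holds for $E$ if it holds for $E'$. We may therefore assume that the $\tau_j$ are divisible in $E_0$ by any prescribed power of $p$.

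*Step 5: small parameters.* Write $[\lambda]_{\le1}$ for polynomials of degree at most one in each variable. Put $\Omega^\circ=R\otimes\wedge^\bullet L$ and
$$H=\operatorname{Cone}\Big((T)\Omega^\circ[\lambda]_{\le1}\longrightarrow\Omega^\circ[\lambda]_{\le1}\times_{\Omega_0[\lambda],\mathsf s}{\rm DR}_0\Big).$$
This is a bounded complex of $p$-complete, $p$-torsion-free $W$-modules, and $H\to{\rm DR}_0$ is a quasi-isomorphism.

By Step 2, the complex $(\mathcal K\otimes\wedge^\bullet L)[\lambda]_{\le1}$ is contractible. A contraction extends the evident map from the fibre product to a continuous map $H\to\Omega[\lambda]$ over ${\rm DR}_0[1/p]$. By (1), this map is a quasi-isomorphism after inverting $p$.

By continuity there is $c\ge0$ such that $p^c$ times this map induces
$$H\to{\rm DR}\widehat\otimes_{W[T]}W\langle T/p\rangle.$$
Modulo the variables $T_j/p$, the latter map is $p^c$ times $H\to{\rm DR}_0$.

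Suppose that all $\tau_j\in p^{2c+2}E_0$, and let $Y$ be the cone of the resulting map $H\otimes_W^\blacksquare E_0\to{\rm DR}\widehat\otimes E_0$. By (S1), $Y$ is derived $p$-complete. The map $W\langle T/p\rangle\to E_0/p^{2c+1}$ kills the $T_j/p$. So the derived reduction $Y/p^{2c+1}$ is the cone of $p^c$ on ${\rm DR}_0\otimes_WE_0/p^{2c+1}$, and its cohomology is killed by $p^{2c}$.

Since $H^i(Y)/p^{2c+1}$ injects into $H^i(Y/p^{2c+1})$, we get $p^{2c}H^i(Y)=p^{2c+1}H^i(Y)$. This module is derived $p$-complete, hence zero. Thus $Y[1/p]=0$. ∎

**Corollary 3.4.** *In the relative case, the natural map from $\mathcal H$ to the complex attached to $X_s\to\operatorname{Spa}(C,C^+)$ is a quasi-isomorphism of sheaves on $X_{s,\text{ét}}$.*

*Proof.* By the last assertion of Proposition 2.4, the map on stalks is a filtered colimit of maps between the complexes of two frames adapted to the same chart. By Lemma 3.2, both complexes receive compatible quasi-isomorphisms from $\Omega[\lambda]$. ∎

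## 4. $B$-cohomology

In this section we prove Theorem 1.2. We first construct a functorial period morphism, and then compute it on charts.

The Teichmüller coefficients of $\mu$ are topologically nilpotent. So there is $a_0>0$ such that $\mu\in p^3\mathbb A_I$ for all $I\subset[a_0,\infty)$. For such $I$, the element $t/\mu$ is a unit of $\mathbb A_I$. In §§4.1–4.2 we assume $I\subset[a_0,\infty)$.

### 4.1. The functorial morphism

Let $U_\Sigma\to U$ be the torsor of compatible $p$-power roots of the elements of $\Sigma$. Using $\varepsilon$, we identify its group with $\Delta=\operatorname{Hom}(\mathbb Z^\Sigma,\mathbb Z_p)$.

Call $U$ *small* if $U_\Sigma$ is affinoid perfectoid for some $\Sigma$, and hence for all larger $\Sigma$. Small affinoids form a basis. On them put
$$\mathcal T_I(U)=\varinjlim_\Sigma\eta_tC^\bullet(\Delta,\mathbb B_I(U_\Sigma)),$$
where $C^\bullet$ denotes homogeneous continuous cochains. This presheaf represents $U\mapsto L\eta_tR\Gamma_v(U,\mathbb B_I)$. Its sheafification on $X_{s,\text{ét}}$ is therefore $(L\eta_tR\nu_*\mathbb B_I)|_{X_s}$.

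**Construction 4.1.** Let $\mathfrak f$ be a frame with $U_\Sigma$ affinoid perfectoid. Each $q\in Q_{\mathfrak f}$ has a tautological lift $q^\flat\in\mathcal O^{\flat+}(U_\Sigma)$. The map $T^q\mapsto[q^\flat]$ sends a power of $\widetilde J$ into $(p,[p^\flat])$. For $r$ large it thus sends $W[Q_{\mathfrak f}][\widetilde J^r/p]$ into $\mathbb A_I(U_\Sigma)$. It extends to a map
$$\operatorname{ev}:\mathcal O_{\mathfrak f}\to\mathbb B_I(U_\Sigma).$$

For $\delta\in\Delta$, extended by zero on $G$, let $\partial_\delta$ be the derivation with $\partial_\delta T^q=\delta(q)T^q$. Put
$$e^*(f)(\delta)=\sum_{m\ge0}\frac{t^m}{m!}\operatorname{ev}(\partial_\delta^mf),\qquad e^*(\operatorname{dlog}T^q)=t\,d(\delta(q)).$$
The operator $p\partial_\delta$ preserves $W[Q_{\mathfrak f}][\widetilde J^r/p]$. For $f$ in this ring, $e^*(f)$ is therefore a power series in the coordinates of $\delta$ whose coefficients of degree $m$ lie in $p^m\mathbb A_I(U_\Sigma)$. The map $e^*$ is a morphism of differential graded algebras from $\Omega_{\mathfrak f}$ to the de Rham complex of such series, with $p$ inverted.

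For $\omega\in\Omega_{\mathfrak f}^i$ define
$$c(\omega)(\delta_0,\dots,\delta_i)=\int_{[\delta_0,\dots,\delta_i]}e^*\omega,$$
integrating term by term over the affine simplex. The integral of a monomial of degree $m$ over $\{1\ge s_1\ge\cdots\ge s_i\ge0\}$ has $p$-adic norm at most $(m+i)^i$. So the series converges uniformly, and $c(\omega)$ is $t^i$ times a continuous function depending continuously on $\omega$.

We have $\delta\cdot[q^\flat]=\exp(t\delta(q))[q^\flat]$, so $c(\omega)$ is $\Delta$-equivariant. By Stokes' formula, $c$ commutes with the differentials. It therefore takes values in $\eta_tC^\bullet$. Sending $\lambda_g$ to $\log[g]$, we obtain
$$c_I:\mathcal H\otimes_{F_s}^\blacksquare B_{\log,I}\longrightarrow\mathcal T_I\otimes_{B_I}B_{\log,I}.\tag{4.1}$$

Enlarging a frame, or pulling it back, induces a linear map of the groups $\Delta$, and linear maps preserve affine simplices. Hence (4.1) is a morphism of presheaves. It does not depend on $\varepsilon$, and it commutes with $N$ and with restriction in $I$. Since $\varphi(t)=pt$, it also commutes with Frobenius.

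### 4.2. Local computations

Fix a chart with generic fibre $U$ over $S'$. Put $\Sigma=\{u_1,\dots,u_d\}$, $E_0=\mathbb A_I(S')$, $E=E_0[1/p]$ and $\tau_j=[\pi_j]$. The treatment of the nonintegral weights below follows [BMS] and [ČK].

**Proposition 4.2.** *The space $U_\Sigma$ is affinoid perfectoid, and the formula of Construction 4.1 defines a quasi-isomorphism ${\rm DR}_E\to\eta_tC^\bullet(\Delta,\mathbb B_I(U_\Sigma))$.*

*Proof.* Let $R^\flat$ be the $p^\flat$-adic completion of $(R/p)_{\rm perf}\otimes_{\Lambda[T^{1/p^\infty}]}A^{\flat+}$. For a perfectoid pair $(A',A'^+)$ over $S'$, a map $R^\flat\to A'^{\flat+}$ amounts to a map of $M$-monoids $Q\to A'^{\flat+}$, together with an extension to $R/p$ modulo $p^\flat$. This is the same as an $(A',A'^+)$-point of $U$ with compatible roots of the $u_i$. So $U_\Sigma$ is affinoid perfectoid, with tilted ring $R^\flat[1/p^\flat]$.

By (2.1), the perfection of $Q$ is free over that of $M$, with basis $e_w$ for $w\in\mathbb Z[1/p]^d$. Taking Witt vectors and extending scalars to $E_0$, we find
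$$\mathbb B_I(U_\Sigma)=\Big(\widehat\bigoplus_{a\in(\mathbb Z[1/p]/\mathbb Z)^d}M_a\Big)[1/p],\qquad M_a=R\widehat\otimes_{W[Q]}\bigoplus_{w\in a}E_0e_w.$$
The $i$-th generator $\gamma_i$ of $\Delta$ multiplies $e_w$ by $[\varepsilon]^{w_i}$. By étaleness it acts on $M_0=R\widehat\otimes_{W[T]}E_0$ as $\exp(t\partial_i)$, where $\partial_i$ is dual to $\operatorname{dlog}u_i$.

Let $a\ne0$, and choose $w\in a$ and $i$ with $w_i\notin\mathbb Z$. On $M_a$, the operator $[\varepsilon]^{-w_i}\gamma_i$ is the exponential of $t$ times an integral operator. So it equals $1+\mu b$, with $b$ integral and commuting with $\Delta$. Write $\mu=([\varepsilon]^{w_i}-1)\zeta$. Then $\zeta$ is divisible by $\xi$, hence topologically nilpotent in $E_0$, and
$$\gamma_i-1=([\varepsilon]^{w_i}-1)(1+\zeta[\varepsilon]^{w_i}b).$$
Thus $\mu$ is $\gamma_i-1$ times an integral operator commuting with $\Delta$. It is therefore null-homotopic on the Koszul complex of $\widehat\bigoplus_{a\ne0}M_a$. Since $H^j(L\eta_tK)\cong H^j(K)/H^j(K)[t]$ for any complex $K$ [BMS, Lemma 6.4], the functor $L\eta_t$ kills this summand.

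It remains to treat $M_0[1/p]$. The standard quasi-isomorphism from cochains to the Koszul complex of the $\gamma_i-1$ evaluates a cochain on the triangulated coordinate faces of the unit cube. For $\mathsf J\subset\{1,\dots,d\}$, its composite with $c$ sends $f\bigwedge_{i\in\mathsf J}\operatorname{dlog}u_i$ to the element
$$t^{|\mathsf J|}\prod_{i\in\mathsf J}\frac{\exp(t\partial_i)-1}{t\partial_i}\,f$$
of the $\mathsf J$-th component. Each factor of the product is an automorphism. As $t$ divides every $\gamma_i-1$, this composite is an isomorphism onto $\eta_t$ of the Koszul complex. ∎

### 4.3. The comparison with the Hyodo–Kato cohomology

**Theorem 4.3.** *In both the absolute and the relative case, the maps (4.1) are isomorphisms on étale stalks. They extend to a $\varphi$-equivariant system of such isomorphisms indexed by all intervals $I$.*

*Proof.* Let $I\subset[a_0,\infty)$. By (3.1), it suffices to show that for an adapted frame the map
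$$\mathcal H_{\mathfrak f}\otimes_W^\blacksquare B_{\log,I}\to L\eta_tR\Gamma_v(U,\mathbb B_I)\otimes_{B_I}B_{\log,I}\tag{4.2}$$
is an isomorphism. By Lemma 3.2 we may replace $\mathcal H_{\mathfrak f}$ by $\Omega[\lambda]$.

By étaleness, $\operatorname{ev}$ and the $\partial_\delta$ restrict on $R$ to the maps of §4.2. So our map factors through ${\rm DR}_E$, with $\lambda_j\mapsto\log[\pi_j]$. Translating the $\lambda_j$ by scalars is an automorphism of the source, so we may send the $\lambda_j$ to zero instead. The claim now follows from Propositions 3.3(2) and 4.2, by passing to the colimit over $S'$.

Frobenius identifies each side of (4.2) for $pI$ with the same side for $I$; on the left, this uses Proposition 3.3(1). Every interval is carried into $[a_0,\infty)$ by a power of $p$. So the equivariant system extends uniquely to all $I$. ∎

*Proof of Theorem 1.2.* Apply $(-)^{N=0}$ to (4.1), letting $\varphi$ act on $\wedge^j\Gamma$ by $p^j$. By the Poincaré lemma for polynomial rings, the right side becomes $\mathcal T_I$. The last assertion is Corollary 3.4. ∎

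## 5. $B_{\rm dR}^+$-cohomology and globalization

Our aim here is Theorem 1.1, so we work in the absolute case. The maps of §4 are natural for all morphisms of small affinoids over $C$. Sheafifying for the éh-topology gives
$$(\mathcal H\otimes_F^\blacksquare B_{\log,I})^{N=0}\simeq L\eta_tR\alpha_*\mathbb B_I.\tag{5.1}$$

### 5.1. The comparison with the infinitesimal cohomology

Put $B_m=B_{\rm dR}^+/\xi^m$. We recall three results of Guo [Guo2, Theorems 4.1.1, 6.2.5, 7.2.3].

- The infinitesimal cohomology of an affinoid over $B_m$ is the de Rham cohomology of its formal neighbourhood in a smooth space over $B_m$.
- Infinitesimal cohomology satisfies éh-hyperdescent.
- The complex $R\Gamma_{\inf}(-/B_{\rm dR}^+)$ is the derived limit of the $R\Gamma_{\inf}(-/B_m)$.

**Proposition 5.1.** *A $B$-algebra map $B_{\log}\to B_{\rm dR}^+$ determines isomorphisms of complexes of éh-sheaves*
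$$\mathcal H\otimes_F^\blacksquare B_{\rm dR}^+\simeq L\eta_tR\alpha_*\mathbb B_{\rm dR}^+,\qquad\mathcal H\otimes_F^\blacksquare B_m\simeq R\Gamma_{\inf}(-/B_m).$$
*In particular, $\mathcal H\otimes_F^\blacksquare C\simeq\Omega^\bullet_{\text{éh}}$.*

*Proof.* The first map is induced by $c_I$ for $I=[1,1]$, where $t$ and $\xi$ differ by a unit. On a chart, $R\Gamma_v(U,\mathbb B_{\rm dR}^+)$ is the derived $\xi$-completion of $R\Gamma_v(U,\mathbb B_I)$, and $L\eta_\xi$ commutes with this completion [BMS, Lemma 6.20]. On the other side, $\mathcal H_{\mathfrak f}\simeq{\rm DR}_0[1/p]$ is a bounded complex of Banach spaces. By (S2), the $\xi$-completion of $\mathcal H_{\mathfrak f}\otimes^\blacksquare B_I$ is $\mathcal H_{\mathfrak f}\otimes^\blacksquare B_{\rm dR}^+$. The first isomorphism thus follows from (4.2) and (3.1).

For the second, take $\Sigma$ so large that $U\to\mathbb G_m^\Sigma$ is an immersion. Consider the formal neighbourhood of $U$ in this torus over $B_m$. Send $T^g$ to $[g]$ for $g\in G$, and the variables of $\Sigma$ to the coordinates of the torus. On each nilpotent thickening, $Q_{\mathfrak f}$ goes to power-bounded elements and $\widetilde J$ to topologically nilpotent ones. With $\lambda_g\mapsto\log[g]$, this defines a natural map $\mathcal H(U)\to R\Gamma_{\inf}(U/B_m)$.

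On a chart, its restriction to $\Omega[\lambda]$ factors through ${\rm DR}_{B_m}$. This is the de Rham complex of a smooth lift of $U$, so it computes $R\Gamma_{\inf}(U/B_m)$. We conclude by Proposition 3.3(2), after translating the $\lambda_j$. ∎

### 5.2. Globalization

**Lemma 5.2.** *Let $E$ be a flat solid $F$-module. The map*
$$R\Gamma_{\rm HK}(X)\otimes_F^\blacksquare E\to R\Gamma_{\text{éh}}(X,\mathcal H\otimes_F^\blacksquare E)$$
*is an isomorphism if $X$ is quasi-compact, or if $X$ is of countable type and $E$ is Fréchet. In the latter case, if $E=\varprojlim E_m$ for Banach spaces $E_m$ with dense transition maps, both sides equal $R\varprojlim_mR\Gamma_{\text{éh}}(X,\mathcal H\otimes_F^\blacksquare E_m)$.*

*Proof.* For $X$ quasi-compact, the cohomology of any bounded below complex is the filtered colimit of the Čech cohomologies of quasi-compact hypercoverings. Tensoring with $E$ is exact and preserves colimits. This proves the first case, for any such complex in place of $\mathcal H$.

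The field $F$ is a direct summand of the Banach space $C$. By Proposition 5.1, $\mathcal H$ is then a retract of $\Omega^\bullet_{\text{éh}}$, and it suffices to prove the other assertions for the latter complex.

For a smooth affinoid $U$ we have $R\Gamma_{\text{éh}}(U,\Omega^j_{\text{éh}})=\Omega^j(U)$, by [Guo1, Theorem 4.0.2] (see [Bos2, Proposition 2.17] for the condensed form). By the first case and (S2), the cohomology of $\Omega^j_{\text{éh}}\otimes^\blacksquare E$ on $U$ is $\Omega^j(U)\widehat\otimes_FE$.

Now compute with a hypercovering of $X$ by countable disjoint unions of smooth affinoids. The completed tensor product commutes with countable products and with the limit over $m$. The relevant $R^1\varprojlim$ vanishes by the topological Mittag-Leffler lemma. ∎

*Proof of Theorem 1.1(1) and (2).* Choose a splitting of the valuation, and let $\pi_i$ be the images of a basis of $\Gamma$. The elements $\lambda_{\pi_i}-\log[\pi_i]$ are killed by $N$. By the polynomial Poincaré lemma, sending the $\log[\pi_i]$ to zero therefore gives a $\varphi$-equivariant isomorphism
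$$(\mathcal H\otimes_F^\blacksquare B_{\log})^{N=0}\simeq\mathcal H\otimes_F^\blacksquare B,\tag{5.2}$$
and likewise for $B_I$.

By (5.1) there is a natural map
$$R\Gamma_{\text{éh}}\big(X,(\mathcal H\otimes^\blacksquare_FB_{\log})^{N=0}\big)\to R\Gamma_B(X).$$
To see that it is an isomorphism, we may assume that $X$ is affinoid. The claim then follows from (5.2) and Lemma 5.2 for $B=\varprojlim B_I$. For $X$ quasi-compact, the lemma also allows us to move the tensor product outside $R\Gamma_{\text{éh}}$.

Let $X$ be of countable type. Then (5.2) and Lemma 5.2 give $R\Gamma_B(X)\simeq R\Gamma_{\rm HK}(X)\otimes^\blacksquare_FB$. The remaining isomorphisms of (2) follow from Proposition 5.1 and Lemma 5.2.

Suppose in addition that $r=\dim_{\mathbb Q}\Gamma$ is finite. Every chart has $n\le r$. By Proposition 3.3(1), any product of $r+1$ components of $N$ then kills the cohomology sheaves of $\mathcal H$. By the hypercohomology spectral sequence, $N$ is nilpotent on each $H^i_{\rm HK}(X)$. So (5.2) also holds with $R\Gamma_{\rm HK}(X)$ in place of $\mathcal H$, which gives the last case of (1). ∎

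### 5.3. The comparison with log-crystalline cohomology

*Proof of Theorem 1.1(3).* Let $C$ be as in [Bos2], with its given section. Consider the generic fibres $U$ of affine formal schemes $\mathfrak U$ with semistable coordinates. They form a basis [Bos2, Proposition 3.10], and $\mathfrak U=\operatorname{Spf}\mathcal O^+(U)$, with its canonical log structure, is functorial in $U$.

A large frame gives a closed immersion of the log special fibre $\mathfrak U_k$ into a log smooth scheme over the log point $W(k)^0$. The de Rham complex of its log PD envelope computes $R\Gamma_{\rm cris}(\mathfrak U_k/W(k)^0)$ [Bei, (1.8.1)]. Since $\widetilde J$ maps into the PD ideal, $\mathcal O_{\mathfrak f}$ maps to this envelope with $p$ inverted.

Hence $\mathcal H(U)$ maps to the colimit of the absolute log de Rham complexes of these envelopes, with $p$ inverted and $\lambda$ adjoined. This is the Kim–Hain complex, which computes rational log-crystalline cohomology together with $\varphi$ and $N$ ([KH]; see also [EY]). We get a map, compatible with $\varphi$ and $N$, from $\mathcal H$ to the sheaf $\mathcal F_{\rm HK}$ of [Bos2, Definition 3.13].

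The equation $t_0\cdots t_r=p^q$ defines a nodal monoid. So, after shrinking $\mathfrak U$, the space $U$ is the generic fibre of a chart with an adapted frame. Consider
$$\Omega[\lambda]\to R\Gamma_{\text{éh}}(U,\mathcal H)\to R\Gamma_{\text{éh}}(U,\mathcal F_{\rm HK})=R\Gamma_{\rm cris}(\mathfrak U_k/W(k)^0)[1/p],$$
where the equality is [Bos2, Theorem 3.14(i)]. The last complex is ${\rm DR}_0[1/p]$, and the composite is the quasi-isomorphism of Proposition 3.3(1).

After tensoring with $C$, both ends of the first arrow become $\Omega^\bullet_{U/C}(U)$, by Propositions 3.3(2) and 5.1. As $F$ is a summand of $C$, the first arrow is an isomorphism. Hence so is the second, for all $U$ in a basis. ∎

## 6. Application to proper spaces

*Proof of Corollary 1.3.* By Proposition 5.1 and Lemma 5.2, $H^i_{\rm HK}(X)\otimes_F^\blacksquare C=H^i_{\rm dR}(X)$. The right side is finite-dimensional over $C$, as one sees from an éh-hypercovering by smooth proper varieties. Its direct summand $H^i_{\rm HK}(X)$ is thus a Banach space, and is finite-dimensional over $F$.

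By Theorem 1.1 and its proof, $H^i_B(X)$ is finite free over $B$, and
$$H^i_B(X)\otimes_BB_{\log}=H^i_{\rm HK}(X)\otimes_FB_{\log},\qquad H^i_B(X)\otimes_BB_I=H^i_{\text{éh}}(X,L\eta_tR\alpha_*\mathbb B_I).$$

The primitive comparison theorem [Sch1, Theorem 3.17] says that $H^*_{\text{ét}}(X,\mathbb F_p)$ is finite and that $H^*_{\text{ét}}(X,\mathbb F_p)\otimes\mathcal O_C/p\to H^*(X,\mathcal O^+/p)$ is an almost isomorphism. By dévissage and completion it gives $H^i_v(X,\mathbb B_I)=H^i_{\text{ét}}(X,\mathbb Q_p)\otimes B_I$.

On the $j$-th cohomology sheaves, the map $L\eta_tR\alpha_*\mathbb B_I\to R\alpha_*\mathbb B_I$ has kernel and cokernel killed by $t^j$. Consider the resulting map of finite free modules
$$\beta:H^i_B(X)\to H^i_{\text{ét}}(X,\mathbb Q_p)\otimes_{\mathbb Q_p}B.$$
Over every $B_I$, its kernel and cokernel are killed by a power $t^c$ independent of $I$. The matrix of $t^c\beta^{-1}$ therefore has entries in every $B_I$, hence in $B$. So $\beta[1/t]$ is an isomorphism, and we conclude by extending scalars to $B_{\log}[1/t]$. ∎

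## References

- [ABLRS] J. Anschütz, G. Bosco, A.-C. Le Bras, J. E. Rodríguez Camargo, P. Scholze, *Analytic de Rham stacks of Fargues–Fontaine curves*, arXiv:2510.15196.
- [Bei] A. Beilinson, *On the crystalline period map*, Camb. J. Math. 1 (2013).
- [BGV] F. Binda, M. Gallauer, A. Vezzani, *Motivic monodromy and $p$-adic cohomology theories*, arXiv:2306.05099.
- [BMS] B. Bhatt, M. Morrow, P. Scholze, *Integral $p$-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).
- [Bos1] G. Bosco, *On the $p$-adic pro-étale cohomology of Drinfeld symmetric spaces*, arXiv:2110.10683.
- [Bos2] G. Bosco, *Rational $p$-adic Hodge theory for rigid-analytic varieties*, arXiv:2306.06100.
- [Cao] K. Cao, *Comparison of Hyodo–Kato and de Rham Fargues–Fontaine cohomology theories*, arXiv:2509.16726.
- [ČK] K. Česnavičius, T. Koshikawa, *The $A_{\inf}$-cohomology in the semistable case*, Compos. Math. 155 (2019).
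- [CLWYZ] Z. Chen, R. Liu, Y. Wang, J. Yu, X. Zhu, *A $p$-adic Riemann–Hilbert correspondence over Robba rings*, arXiv:2610.21065.
- [CN] P. Colmez, W. Nizioł, *On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem*, arXiv:2104.13448.
- [dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).
- [EY] V. Ertl, K. Yamada, *Rigid analytic reconstruction of Hyodo–Kato theory*, arXiv:1907.10964.
- [FF] L. Fargues, J.-M. Fontaine, *Courbes et fibrés vectoriels en théorie de Hodge $p$-adique*, Astérisque 406 (2018).
- [Guo1] H. Guo, *Hodge–Tate decomposition for non-smooth spaces*, J. Eur. Math. Soc. 25 (2023).
- [Guo2] H. Guo, *Crystalline cohomology of rigid analytic spaces*, arXiv:2112.14304.
- [Kat] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994).
- [KH] M. Kim, R. Hain, *A de Rham–Witt approach to crystalline rational homotopy theory*, Compos. Math. 140 (2004).
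- [LB] A.-C. Le Bras, *Overconvergent relative de Rham cohomology over the Fargues–Fontaine curve*, arXiv:1801.00429.
- [LBV] A.-C. Le Bras, A. Vezzani, *The de Rham–Fargues–Fontaine cohomology*, arXiv:2105.13028.
- [Sch1] P. Scholze, *Perfectoid spaces: a survey*, Current Developments in Mathematics 2012.
- [Sch2] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.
- [Tem1] M. Temkin, *Stable modification of relative curves*, J. Algebraic Geom. 19 (2010).
- [Tem2] M. Temkin, *Altered local uniformization of Berkovich spaces*, Israel J. Math. 221 (2017).
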